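\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\title{Simple dynamics on graphs by halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How fast can a finite dynamical system converge when its signed interaction graph is prescribed? Gadouleau and Richard proved that, over any alphabet with at least three letters, every signed digraph on $n$ vertices is the interaction graph of a system that sends all states to one fixed point within $\lfloor\log_2 n\rfloor+2$ steps. We give a self-contained proof of this theorem in about one page. Each vertex selects an arbitrary in-neighbor, if it has one, and the logarithm comes from the fact that at most half of the vertices of a set are selected twice from within that set. The argument needs no decomposition of the digraph, and it treats cycles, loops and the three signs uniformly.
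\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a finite interval of integers $A$ and an integer $n\geq 1$. A {\em finite dynamical system} with $n$ components over the alphabet $A$ is a map
\[
f=(f_1,\dots,f_n):A^n\to A^n,
\]
studied under iteration. Such maps are classical models of gene networks \cite{K69,T73}. The {\em interaction graph} of $f$ records the variables on which each $f_i$ depends, with a sign telling whether the dependence is increasing, decreasing or non-monotone. A central problem is to understand how much this graph constrains the dynamics; see \cite{G20} for a survey.

\medskip
The simplest possible behavior is that some iterate of $f$ is constant. Robert \cite{R86} showed that $f^n$ is constant whenever the interaction graph is acyclic. Gadouleau and Richard \cite{GR16} asked whether an interaction graph can, on the contrary, rule out such a behavior. It can if $|A|=2$. Their main theorem says that it cannot if $|A|\geq 3$: {\em every signed digraph on $n$ vertices is the interaction graph of some $f:A^n\to A^n$ such that $f^{\lfloor\log_2 n\rfloor+2}$ is constant.} The difficulty lies in the case $|A|=3$, since with four letters two iterations suffice \cite{GR16}. Richard \cite{R19} later obtained convergence in $n+1$ steps in a variant where each vertex has its own alphabet, whose size is limited by the out-degree.

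\medskip
To our knowledge, the only earlier proof of the logarithmic bound is the original one. It sets two special cases aside, selects a maximal family of disjoint cycles, and covers the digraph by a sequence of maximal ``balanced'' trees. The system is obtained at the end of a nine-step construction. Its convergence is checked by cases on the types of vertices and the signs of arcs, and a separate induction extracts a perfect binary tree in order to bound the time.

\medskip
In Section~\ref{sec:proof} we give a much shorter proof. We keep the kind of local functions used in \cite{GR16}: each $f_i$ is a two-valued conjunction or disjunction, which one in-neighbor eventually forces to a constant, and the letter omitted by $f_i$ serves to stabilize an out-neighbor. Two observations replace everything else. First, the forcing in-neighbors can be chosen {\em arbitrarily}, because a halving argument ranks the vertices suitably for any choice, whether or not it creates cycles. Second, each sign can be encoded by a letter, after which signs play no role in the dynamics.

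\medskip
Halving arguments of this sort are classical. Ours follows the same pattern as the removal of low-degree vertices in rounds used by Barenboim and Elkin \cite{BE10}, and it is related to Strahler numbers \cite{ELS14} and to the heavy edges of Sleator and Tarjan \cite{ST83}. The proof uses no result from these works or from \cite{GR16}.

\section{Preliminaries}\label{sec:def}

We write $[n]=\{1,\dots,n\}$, and $\log$ stands for $\log_2$. A {\em signed digraph} $G$ on $[n]$ is a set of arcs $(j,i)\in[n]^2$, loops allowed, each of which is declared positive, negative or null. Following \cite{GR16}, we write $G(i)$ for the set of in-neighbors of $i$. The vertex $i$ is a {\em source} if $G(i)=\emptyset$.

\medskip
Let $f:A^n\to A^n$. Its $t$-th iterate is $f^t$, and $f^t_i$ is the $i$-th component of this iterate. A {\em section of $f_i$ along $j$} is a map $A\to A$ obtained from $f_i$ by fixing all the variables other than $x_j$.

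\begin{definition}
We call $f$ {\em nilpotent} if one of its iterates $f^t$ is constant. The least such $t$ is the {\em class} of $f$.
\end{definition}

\begin{definition}
The {\em interaction graph} of $f$ has an arc $(j,i)$ when some section of $f_i$ along $j$ is non-constant. This arc is positive if all these sections are non-decreasing, negative if they are all non-increasing, and null otherwise. When this signed digraph equals $G$, we call $f$ a {\em $G$-function} over $A$.
\end{definition}

\section{Nilpotent functions of logarithmic class}\label{sec:proof}

The following statement is Theorem~1 of \cite{GR16}, together with its extension to larger alphabets. In the proof, each vertex is forced by a chosen in-neighbor, its parent. A parent stabilizes one of its children at once, by never producing the letter to which that child reacts. The other children wait until the parent is itself stable. They all have smaller rank than the parent, and there are at most $\lfloor\log n\rfloor+1$ ranks.

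\begin{theorem}[Gadouleau and Richard]\label{thm:main}
If $|A|\geq 3$ and $G$ is a signed digraph on $[n]$, then there is a nilpotent $G$-function over $A$ whose class is at most $\lfloor\log n\rfloor+2$.
\end{theorem}

\begin{proof}
Let $d=\lfloor\log n\rfloor$. After a translation, $A=\{0,1,\dots,s\}$ with $s\geq 2$. To each arc $(j,i)$ we attach a letter $\lambda_{ji}$, equal to $s$ if the arc is positive, to $0$ if it is negative, and to $1$ if it is null. We build $f$ in three steps.
\begin{enumerate}
\item
{\em Ranks.} For each vertex $i$ that is not a source, choose any in-neighbor and call it the {\em parent} of $i$; then $i$ is a {\em child} of that vertex (possibly of itself). Set
\[
V_0=[n],\qquad V_{k+1}=\{j\in V_k : j\text{ has at least two children in }V_k\}.
\]
No vertex has two parents, so $|V_{k+1}|\leq |V_k|/2$. As $n<2^{d+1}$, the set $V_{d+1}$ is empty. The {\em rank} $\rho(j)\in\{0,\dots,d\}$ is the largest $k$ with $j\in V_k$. Since $j\notin V_{\rho(j)+1}$, at most one child of $j$ has rank $\rho(j)$ or more. If there is one, it is the {\em heir} of $j$.

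\item
{\em Letters.} For each vertex $j$, choose two letters $a_j<b_j$ in $A$, both different from $\lambda_{ji}$ if $j$ has an heir $i$. This is possible because $|A|\geq 3$. For each arc $(j,i)$, define $g_{ji}:A\to\{a_i,b_i\}$ by
\[
g_{ji}(u)=b_i\iff u=\lambda_{ji}.
\]

\item
{\em The function.} Define $\xi_i\in\{a_i,b_i\}$ in order of decreasing rank: $\xi_i=g_{ji}(\xi_j)$ if $i$ has a parent $j$ with $\rho(j)>\rho(i)$, and $\xi_i=a_i$ otherwise. If $i$ is a source, let $f_i$ be the constant $\xi_i$. If not, let
\[
f_i(x)=
\begin{cases}
\min_{j\in G(i)}g_{ji}(x_j)&\text{if }\xi_i=a_i,\\[1mm]
\max_{j\in G(i)}g_{ji}(x_j)&\text{if }\xi_i=b_i.
\end{cases}
\]
Thus $f_i$ takes its values in $\{a_i,b_i\}$, and for every $j\in G(i)$,
\begin{equation}\label{eq:force}
g_{ji}(x_j)=\xi_i~\Longrightarrow~f_i(x)=\xi_i.
\end{equation}
\end{enumerate}

\begin{claim}\label{cl:graph}
$f$ is a $G$-function.
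\end{claim}

\begin{subproof}
If $j\notin G(i)$, then $f_i$ does not involve $x_j$. Let $j\in G(i)$. A section of $f_i$ along $j$ is the constant $\xi_i$ if one of the other terms $g_{\ell i}(x_\ell)$ equals $\xi_i$, and it is $g_{ji}$ if none does. The latter case occurs, since each $g_{\ell i}$ takes both values $a_i$ and $b_i$. Now $g_{ji}$ is non-constant, and it is non-decreasing if $\lambda_{ji}=s$, non-increasing if $\lambda_{ji}=0$, and non-monotone if $\lambda_{ji}=1$. So the interaction graph contains $(j,i)$, with the right sign.
\end{subproof}

\begin{claim}\label{cl:time}
$f^t_i(x)=\xi_i$ for all $i\in[n]$, $x\in A^n$ and $t\geq d+2-\rho(i)$.
\end{claim}

\begin{subproof}
Note that $t\geq 2$. We use downward induction on $\rho(i)$. The claim holds for sources, so let $j$ be the parent of $i$, and let $y=f^{t-1}(x)$. By \eqref{eq:force}, it suffices to show that $g_{ji}(y_j)=\xi_i$.
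\begin{itemize}
\item
If $\rho(j)\leq\rho(i)$, then $i$ is the heir of $j$. Since $t-1\geq 1$ we have $y_j\in\{a_j,b_j\}$, hence $y_j\neq\lambda_{ji}$ and $g_{ji}(y_j)=a_i=\xi_i$.
\item
If $\rho(j)>\rho(i)$, then $t-1\geq d+2-\rho(j)$. By induction $y_j=\xi_j$, hence $g_{ji}(y_j)=\xi_i$.\qedhere
\end{itemize}
\end{subproof}

By Claim~\ref{cl:time}, $f^{d+2}$ is the constant $\xi$, which proves the theorem.
\end{proof}

Over three letters the bound cannot be lowered for any $n$ \cite[Proposition~5]{GR16}. For completeness we recall the argument of Gadouleau and Richard, applied here to a single family of digraphs that covers all values of $n$.

\begin{proposition}\label{pro:tight}
Let $G$ be the signed digraph on $[n]$ in which the only arc entering $i$ comes from $\lceil i/2\rceil$, and is positive for odd $i$ and null for even $i$. No $G$-function over $\{0,1,2\}$ is nilpotent of class less than $\lfloor\log n\rfloor+2$.
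\end{proposition}

\begin{proof}
Let $f$ be a $G$-function over $\{0,1,2\}$ and $d=\lfloor\log n\rfloor$. We show that for each $0\leq k\leq d$ there is $j\leq 2^k$ such that $f^{k+1}_j$ is non-constant. For $k=0$, take $j=1$. Suppose that $k<d$, that $j\leq 2^k$, and that $f^{k+1}_j$ takes two distinct values $u$ and $v$. We have $2j\leq 2^{k+1}\leq n$, and $f_{2j-1}$ and $f_{2j}$ are functions of $x_j$ alone. The first is monotone and non-constant, so it separates $0$ from $2$. The second is non-monotone, so it separates $1$ from both $0$ and $2$. One of them therefore separates $u$ from $v$, and the corresponding component of $f^{k+2}$ is non-constant. For $k=d$ we find that $f^{d+1}$ is non-constant, and hence so are all earlier iterates.
\end{proof}

\begin{remark}
The proof of Claim~\ref{cl:time} remains valid when $d$ is replaced by the largest rank, so a good choice of parents may give a smaller class. For instance, if a vertex $w$ is an in-neighbor of all vertices, itself included, then choosing $w$ as the common parent gives class at most~$3$. For this reason, in the second example of the proof of Proposition~5 in the arXiv version of \cite{GR16}, the looped vertex should be joined to the root of the tree and not to all of its vertices.
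\end{remark}

\section{Conclusion}\label{sec:conclusion}

The theorem of Gadouleau and Richard follows from one inequality, $|V_{k+1}|\leq|V_k|/2$, and one induction. The construction is explicit, and it applies to every choice of parents. It would be interesting to know how hard it is to compute the least class of a nilpotent $G$-function over $\{0,1,2\}$ for a given $G$.

\medskip
The third letter is essential to the method, since a vertex must omit one letter and still take two values. The boolean questions raised in \cite{GR16}, in particular whether a digraph that carries a nilpotent boolean function always carries one of linear class, are therefore not affected by this proof.

\end{document}
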